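\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{thm}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\depth{\operatorname{depth}}
\def\edim{\operatorname{edim}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}
\def\cok{\operatorname{Coker}}
\def\pd{\operatorname{pd}}
\def\cx{\operatorname{cx}}
\def\gdim{\operatorname{G-dim}}
\def\cidim{\operatorname{CI-dim}}
\def\spec{\operatorname{Spec}}
\def\proj{\operatorname{Proj}}
\def\Db{\mathsf{D}^{\mathsf{b}}}
\def\D{\mathrm{D}}
\def\V{\mathrm{V}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\N{\mathbb{N}}
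\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}
\begin{document}
\title[Asymptotic stability of homological invariants]{Asymptotic stability of homological invariants over arbitrary noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the quotients $M/I^nM$ of a finitely generated module over a commutative noetherian ring, where the ideal $I$ has analytic spread at most $\ell$ at every prime. We show that, beyond a fixed exponent, any $\ell$ of these quotients generate the same thick subcategory of the derived category, and that the number $\ell$ is optimal. It follows that every invariant obeying the usual inequalities along exact triangles is eventually constant on $M/I^nM$. This covers the Gorenstein dimension, the complexity and the curvature over any local ring, and the resolution dimension with respect to any resolving subcategory. We also prove that the complete intersection dimensions of all localizations of $M/I^nM$ stabilize from a single exponent on.
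\end{abstract}
\maketitle

\section{Introduction}

By a ring we always mean a commutative noetherian ring. Fix an ideal $I$ of a ring $R$ and a finitely generated $R$-module $M$. A basic question about powers of ideals asks which homological invariants of $M/I^nM$ become independent of $n$ as $n$ grows. Over a local ring, this was shown for the depth by Brodmann \cite{Br}, and for the projective and injective dimensions by Kodiyalam \cite{Ko}. See \cite{CJR} for effective results and \cite{DGPPS} for products of several ideals. Kimura \cite{Ki1,Ki2} proved that one threshold serves all localizations: for the projective dimension over any ring, and for the depth and the injective dimension when $R$ is, for instance, excellent or semi-local. Over local complete intersections, the stability of complexity is due to Puthenpurakal \cite{Pu} for $I^nM$ and to Ghosh and Puthenpurakal \cite{GP} for $M/I^nM$.

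In these results the invariant is read off from finitely many homological degrees, or from a finitely generated module over a ring of cohomology operators. Neither is available for the Gorenstein dimension (see \cite{JS}), or for the growth of Betti numbers over a general local ring. To our knowledge, the stability of such invariants has not been established before.

We answer the question for all of these invariants simultaneously. Call a numerical function $\nu$ on the bounded derived category $\Db(R)$ a \emph{homological invariant of weight} $w\in\{0,\pm1\}$ if it does not increase on passing to direct summands, satisfies $\nu(Y)\le\max\{\nu(X),\nu(Z)\}$ for exact triangles $X\to Y\to Z\to X[1]$, and satisfies $\nu(X[1])=\nu(X)+w$; the precise definition is Definition \ref{def inv}. Let $\ell>0$ be an upper bound for the analytic spreads of the localizations of $I$. For example, if $I\ne0$ one can take the number of generators of $I$.

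\begin{thm}[Theorems \ref{generation} and \ref{stability}]\label{main1}
There is an integer $k$, depending only on $I$ and $M$, with the following properties.
\begin{enumerate}[\rm(1)]
\item If a thick subcategory of $\Db(R)$ contains $M/I^nM$ for $\ell$ distinct integers $n\ge k$, then it contains $M/I^nM$ for all $n\ge k$.
\item For every homological invariant $\nu$, the sequence $\nu(M/I^nM)$ is eventually constant. If $\nu$ has weight zero, then the stable value is taken at all but at most $\ell-1$ integers $n\ge k$.
\end{enumerate}
\end{thm}

Thus membership in a thick subcategory behaves like the vanishing of a polynomial of degree less than $\ell$. Example \ref{sharp} shows that this is optimal: for a suitable fixed ideal, every set of at most $\ell-1$ positive integers is the set of those $n$ for which $R/I^n$ lies in some thick subcategory. Here are some special cases of (2).

\begin{cor}\label{main2}
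Suppose that $R$ is local. Each of the following invariants of $X=M/I^nM$ is constant for large $n$.
\begin{enumerate}[\rm(1)]
\item The Gorenstein dimension and the Gorenstein injective dimension.
\item The resolution dimension with respect to any given resolving subcategory.
\item The complexity, the curvature, and their analogues for Bass numbers.
\item The supremum of the integers $i$ with $\Ext^i_R(X,N)\ne0$, for any given $R$-module $N$, and likewise for $\Ext^i_R(N,X)$ and $\Tor_i^R(X,N)$.
\end{enumerate}
\end{cor}

Theorem \ref{main1} does not apply directly to the complete intersection dimension of Avramov, Gasharov and Peeva \cite{AGP}, because the quasi-deformation in its definition may vary with the module. Our second main result treats this dimension. It gives the uniformity over $\spec(R)$ sought in \cite{Ki1,Ki2}, with no hypothesis on the ring.

\begin{thm}[Theorem \ref{uniform}]\label{main3}
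There is an integer $k$ such that the following hold for every prime ideal $\p$ of $R$.
\begin{enumerate}[\rm(1)]
\item $\cidim_{R_\p}(M/I^nM)_\p=\cidim_{R_\p}(M/I^kM)_\p$ for all $n\ge k$.
\item Either $\gdim_{R_\p}(M/I^nM)_\p$ is less than $\infty$ and independent of $n\ge k$, or it equals $\infty$ for all but at most $\ell-1$ integers $n\ge k$.
\end{enumerate}
\end{thm}

We do not know whether the exceptions in (2) can be removed for all primes at once by enlarging $k$. All the results above are also proved for products of powers of several ideals, and for the components of finitely generated graded modules, such as $I^nM$, $I^nM/I^{n+1}M$ and symmetric powers.

The proof of Theorem \ref{main1} takes place on the blowup of $I$. Orlov \cite[Theorem 4]{Or} showed that $d+1$ consecutive powers of a very ample line bundle generate the perfect complexes on a $d$-dimensional quasi-projective scheme. We combine his splitting argument with Castelnuovo--Mumford regularity to allow arbitrary gaps between the exponents, while keeping track of shifts. The gaps are what make the result useful here: they let us pass from infinitely many $n$ to all large $n$. A Koszul complex then transfers the conclusion from $I^nM$ to $M/I^nM$.

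Section 2 proves Theorem \ref{main1}(1) and its optimality. Section 3 deduces Theorem \ref{main1}(2) and Corollary \ref{main2}. Section 4 is devoted to Theorem \ref{main3}. The following notation is in force from now on.

\begin{conv}
We write $\Db(R)$ for the bounded derived category of finitely generated $R$-modules, and $\kappa(\p)$ for the residue field of $R_\p$. We put $\beta_i(\p,X)=\dim_{\kappa(\p)}\Tor_i^{R_\p}(\kappa(\p),X_\p)$. The zero module has depth $\infty$, and its homological dimensions are $-\infty$.

Fix $s\ge1$; the reader interested in one ideal may take $s=1$. We order $\Z^s$ componentwise, denote its standard basis by $e_1,\dots,e_s$, and identify an integer $k$ with $(k,\dots,k)$. An \emph{$\ell$-chain} is a sequence $a_1,\dots,a_\ell$ in $\Z^s$ with $a_i+1\le a_{i+1}$ for all $i<\ell$. For ideals $I_1,\dots,I_s$ and $n\in\N^s$ we put $I^n=I_1^{n_1}\cdots I_s^{n_s}$ and $I=I_1\cdots I_s$.

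A \emph{standard graded $R$-algebra} is a $\Z^s$-graded quotient $A$ of a polynomial ring
$$
R[T]=R[T_{ij}\mid 1\le i\le s,\ 0\le j\le r_i],\qquad \deg T_{ij}=e_i,\quad r_i\ge1.
$$
It defines a closed subscheme $\proj A$ of $\PP=\PP_R^{r_1}\times_R\cdots\times_R\PP_R^{r_s}$.
\end{conv}

\section{Thick subcategories generated by large powers}

The goal of this section is to build every large member of a family of modules from $\ell$ given members. We first name the families in question and the operations that are allowed.

\begin{dfn}\label{def family}
Let $\ell>0$. A family $(X_n)_{n\in\N^s}$ of $R$-modules is called \emph{$\ell$-admissible} if it has one of the following two forms.
\begin{enumerate}[\rm(a)]
\item $X_n=E_n$, where $E$ is a finitely generated graded module over a standard graded $R$-algebra $A$, and all fibers of $\proj A\to\spec(R)$ have dimension less than $\ell$.
\item $X_n=M/I^nM$, where $M$ is finitely generated, and the ring $\bigoplus_{j\in\N}I^j\otimes_R\kappa(\p)$ has dimension at most $\ell$ for every prime ideal $\p$.
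\end{enumerate}
\end{dfn}

The dimension conditions always hold for some $\ell$. In the situation of (b), the scheme $\proj\bigoplus_{n\in\N^s}I^n$ is the blowup of $I$, so $(I^nM)$ is $\ell$-admissible of type (a).

\begin{dfn}
Let $\cS$ be a set of objects of a triangulated category, and $\Delta$ an interval of integers. We denote by $\langle\cS\rangle_\Delta$ the smallest strictly full subcategory that contains $X[i]$ for all $X\in\cS$ and $i\in\Delta$, and is closed under extensions and direct summands. In particular, $\langle\cS\rangle_\Z$ is the thick subcategory generated by $\cS$.
\end{dfn}

An exact functor $\Phi$ sends $\langle\cS\rangle_\Delta$ into $\langle\Phi\cS\rangle_\Delta$. A bounded complex lies in $\langle\cS\rangle_\Delta$ if it is concentrated in homological degrees belonging to $\Delta$ and its terms are finite direct sums of objects of $\cS$.

For $m\in\Z^s$ put $\delta(m)=\sum_j\max\{0,-m_j\}$. We call a coherent sheaf $\cF$ on $\PP$ \emph{regular} if $H^i(\PP,\cF(m))=0$ whenever $i>0$ and $\delta(m)\le i$. In that case $\cF(v)$ is regular for all $v\ge0$. This is the multigraded regularity of \cite{MS}, and the next lemma follows Mumford's argument \cite[Lecture 14]{Mu}.

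\begin{lem}\label{regular}
The sheaf $\cO=\cO_\PP$ is regular. For every regular sheaf $\cF$ there is an exact sequence $0\to\cG\to\cO^{\oplus b}\to\cF\to0$ such that $\cG(1)$ is regular.
\end{lem}

\begin{proof}
Suppose that $H^i(\cO(m))\ne0$ with $i>0$. By the K\"unneth formula, there is a nonempty set $J$ with $i=\sum_{j\in J}r_j$ and $m_j\le-r_j-1$ for $j\in J$. Then $\delta(m)>i$. Hence $\cO$ is regular.

Fix $j$. The Koszul complex on $T_{j0},\dots,T_{jr_j}$ is locally split exact on $\PP$. It yields an exact complex whose $p$th term is $\cF((1-p)e_j)^{\oplus\binom{r_j+1}{p}}$. For $p\ge2$, the $(p-1)$st cohomology of this term vanishes. Therefore $H^0(\cF)^{\oplus(r_j+1)}\to H^0(\cF(e_j))$ is surjective. The same applies to $\cF(v)$ for each $v\ge0$.

Choose a map $\cO^{\oplus b}\to\cF$ that is surjective on global sections. By the above, it is surjective on global sections after twisting by any $v\ge0$, and so it is an epimorphism. Let $\cG$ be its kernel. Take $i>0$ and $m$ with $\delta(m)\le i$, and put $v=m+1$. Then $\delta(v)\le i-1$, and we have an exact sequence
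$$
H^{i-1}(\cO(v))^{\oplus b}\to H^{i-1}(\cF(v))\to H^i(\cG(v))\to H^i(\cO(v))^{\oplus b}=0.
$$
If $i=1$, then $v\ge0$ and the first map is surjective. If $i\ge2$, then the second term is zero. In both cases $H^i(\cG(v))=0$.
\end{proof}

Iterating the lemma resolves a line bundle by line bundles whose degrees are prescribed in advance. On a single projective space, finite exact complexes with prescribed degrees also arise from the pure resolutions of \cite{ES}. The truncation step below is the one used in \cite[Theorem 4]{Or}.

\begin{prop}\label{line bundles}
Let $Y$ be a closed subscheme of $\PP$ whose fibers over $\spec(R)$ have dimension less than $\ell$. Let $a_1,\dots,a_\ell$ be an $\ell$-chain, and put $\cS=\{\cO_Y(a_1),\dots,\cO_Y(a_\ell)\}$. The following hold in the category of perfect complexes on $Y$.
\begin{enumerate}[\rm(1)]
\item If $n\ge a_\ell$, then $\cO_Y(n)\in\langle\cS\rangle_{[0,\ell-1]}$.
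\item If $n\le a_1$, then $\cO_Y(n)\in\langle\cS\rangle_{[1-\ell,0]}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1): Put $\cF_\ell=\cO_\PP(n)$, so that $\cF_\ell(-a_\ell)$ is regular. Suppose that $\cF_i$ is locally free and $\cF_i(-a_i)$ is regular. Lemma \ref{regular} gives an exact sequence
$$
0\to\cF_{i-1}\to\cO_\PP(a_i)^{\oplus b_i}\to\cF_i\to0
$$
with $\cF_{i-1}(1-a_i)$ regular. The sheaf $\cF_{i-1}$ is locally free. If $i>1$, then $\cF_{i-1}(-a_{i-1})$ is regular, because $-a_{i-1}\ge1-a_i$. We thus obtain these sequences for $i=\ell,\dots,1$. They are locally split, so they stay exact on $Y$. Splicing gives an exact sequence
$$
0\to\cF_0|_Y\to\cO_Y(a_1)^{\oplus b_1}\to\cdots\to\cO_Y(a_\ell)^{\oplus b_\ell}\to\cO_Y(n)\to0.
$$
Let $C$ be the complex formed by the $\ell$ middle terms, placed in homological degrees $\ell-1,\dots,0$. There is an exact triangle
$$
\cF_0|_Y[\ell-1]\to C\to\cO_Y(n)\to\cF_0|_Y[\ell].
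$$
Its last map is an element of $H^\ell(Y,\cF_0|_Y(-n))$. This group vanishes, since $Y$ is projective over $R$ with fibers of dimension less than $\ell$; see \cite[Corollary III.11.2]{Ha}. Hence $\cO_Y(n)$ is a direct summand of $C\in\langle\cS\rangle_{[0,\ell-1]}$.

(2): Apply (1) to $-n$ and the $\ell$-chain $-a_\ell,\dots,-a_1$, and take duals.
\end{proof}

The module $\bigoplus_nM/I^nM$ is usually not finitely generated over the Rees algebra. The following lemma gets around this. The acyclic subcomplex in its proof is the one from Serre's treatment of multiplicities \cite[Chapter IV]{Se}.

\begin{lem}\label{koszul}
Let $K$ be the Koszul complex on generators $x_1,\dots,x_r$ of $I$, and let $M$ be a finitely generated $R$-module.
\begin{enumerate}[\rm(1)]
\item There is an integer $k$ such that for all $n\ge k$ one has an isomorphism in $\Db(R)$
$$
K\otimes_R(M/I^nM)\cong(K\otimes_RM)\oplus(K\otimes_RI^nM)[1].
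$$
\item If a finitely generated $R$-module $L$ is killed by a power of $I$, then $L$ and $L[r]$ belong to $\langle K\otimes_RL\rangle_{[0,0]}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): For an integer $k\ge r$, the modules $K_i\otimes_RI^{k-i}M$ form a subcomplex $G$ of $K\otimes_RM$. It is the degree $k$ part of the Koszul complex of $\bigoplus_{j\in\N}I^jMt^j$ on $x_1t,\dots,x_rt$. The homology of the latter is finitely generated over $R[It]$ and killed by $It$. Hence $G$ is acyclic when $k$ is large. For $n\ge k$, the inclusion $K\otimes_RI^nM\to K\otimes_RM$ factors through $G$, so it is zero in $\Db(R)$. Its cone is $K\otimes_R(M/I^nM)$, and the assertion follows.

(2): For $x,y\in R$, the octahedral axiom gives an exact triangle $K(x)\to K(xy)\to K(y)\to K(x)[1]$. Consequently $K'=K(x_1^m,\dots,x_r^m)$ lies in $\langle K\rangle_{[0,0]}$ for every $m>0$. For large $m$, the complex $K'\otimes_RL$ has zero differential, and so it has $L$ and $L[r]$ as direct summands.
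\end{proof}

We can now prove the generation theorem. Its last assertion is Theorem \ref{main1}(1); the information on shifts in the first two is needed in Section 3.

\begin{thm}\label{generation}
Let $(X_n)$ be an $\ell$-admissible family. There is an integer $k\ge0$ such that the following hold in $\Db(R)$ for every $\ell$-chain $a_1,\dots,a_\ell$ with $a_1\ge k$, where $\cS=\{X_{a_1},\dots,X_{a_\ell}\}$.
\begin{enumerate}[\rm(1)]
\item If $n\ge a_\ell$, then $X_n$ lies in both $\langle\cS\rangle_{[0,\infty)}$ and $\langle\cS\rangle_{(-\infty,\ell-1]}$.
\item If $k\le n\le a_1$, then $X_n$ lies in both $\langle\cS\rangle_{[1-\ell,\infty)}$ and $\langle\cS\rangle_{(-\infty,0]}$.
\item For every $n\ge k$, the module $X_n$ lies in the thick subcategory generated by $\cS$.
\end{enumerate}
\end{thm}

\begin{proof}
We prove (1) and (2) together. Let $[p,q]$ be $[0,\ell-1]$ in case (1), and $[1-\ell,0]$ in case (2).

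Suppose first that $X_n=E_n$ is of type (a). Put $Y=\proj A$, and let $\widetilde E$ be the sheaf associated with $E$. There is $k$ such that $\mathbf{R}\Gamma(Y,\widetilde E(n))\cong E_n$ for all $n\ge k$. This is Serre's theorem. For any $s$, it follows by resolving $E$ by graded free $R[T]$-modules of finite rank, since it holds for such modules and $\PP$ has finite cohomological dimension. Applying the exact functor $\mathbf{R}\Gamma(Y,-\otimes^{\mathbf L}_{\cO_Y}\widetilde E)$ to Proposition \ref{line bundles}, we get $X_n\in\langle\cS\rangle_{[p,q]}$.

Now let $X_n=M/I^nM$. Choose $k$ that works for the family $(I^nM)$ and in Lemma \ref{koszul}(1). By the preceding paragraph,
$$
(K\otimes_RI^nM)[1]\in\bigl\langle(K\otimes_RI^{a_i}M)[1]\mid1\le i\le\ell\bigr\rangle_{[p,q]}.
$$
Both $(K\otimes_RI^{a_i}M)[1]$ and $K\otimes_RM$ are direct summands of $K\otimes_RX_{a_i}$, and $0\in[p,q]$. Therefore
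$$
K\otimes_RX_n\in\langle K\otimes_RX_{a_i}\mid1\le i\le\ell\rangle_{[p,q]}\subseteq\langle\cS\rangle_{[p,q+r]}.
$$
By Lemma \ref{koszul}(2), both $X_n$ and $X_n[r]$ lie in $\langle\cS\rangle_{[p,q+r]}$. So $X_n$ lies in $\langle\cS\rangle_{[p,q+r]}$ and in $\langle\cS\rangle_{[p-r,q]}$. This proves (1) and (2).

For (3), choose an $\ell$-chain $b_1,\dots,b_\ell$ with $b_1\ge a_\ell$ and $b_1\ge n$. Each $X_{b_i}$ lies in $\langle\cS\rangle_\Z$ by (1). Applying (2) to the new chain shows that $X_n$ does too.
\end{proof}

The next example shows that $\ell$ cannot be replaced by $\ell-1$, however large $k$ is taken. In particular, the thick subcategory generated by the single module $R/I^n$ need not stabilize.

\begin{ex}\label{sharp}
Let $\ell\ge2$. We construct a local ring $R$ of dimension $\ell$ and an ideal $I$ primary to its maximal ideal, hence of analytic spread $\ell$, with the following property. For any integers $m_1,\dots,m_{\ell-1}\ge0$, there is a thick subcategory $\cT$ of $\Db(R)$ such that
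$$
R/I^{n+1}\in\cT\iff n\in\{m_1,\dots,m_{\ell-1}\}.
$$

Let $\Bbbk$ be a field, over which unadorned tensor products are taken, and put $d=\ell-1$. Let $B=\Bbbk[x,y]/(x,y)^2$ and $S=B[u,v]/(xv-yu)$, graded by the degree in $u,v$. Put $W_n=\Bbbk[u,v]_n$. As a $B$-module, $S_n\cong W_n\oplus W_{n+1}$, where $x$ and $y$ act by the multiplication maps $u,v\colon W_n\to W_{n+1}$ and kill $W_{n+1}$.

Fix $m\ge0$. Let $V$ be a vector space of countably infinite dimension. Identify it with a countable direct sum of copies of $W_{m+1}^*$, and also with a countable direct sum of copies of $W_m^*$. The transposes of the maps $v,-u\colon W_m\to W_{m+1}$ then define endomorphisms $f,g$ of $V$. Let $C^{(m)}$ be the doubly infinite complex with every term equal to $B\otimes V$ and every differential equal to $x\otimes f+y\otimes g$. The complex $S_n\otimes_BC^{(m)}$ is acyclic if and only if the map
$$
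\theta\colon\Hom_\Bbbk(W_{m+1},W_n)\to\Hom_\Bbbk(W_m,W_{n+1}),\qquad\theta(\varphi)(h)=u\varphi(vh)-v\varphi(uh),
$$
is bijective. The dimensions of its source and target differ by $n-m$. Suppose that $n=m$ and $\theta(\varphi)=0$, and put $\varphi_i=\varphi(u^iv^{m+1-i})$. Then $u\varphi_i=v\varphi_{i+1}$ for $0\le i\le m$. So $v^{m+1}$ divides the form $\varphi_0$ of degree $m$, and all $\varphi_i$ vanish. Thus $S_n\otimes_BC^{(m)}$ is acyclic exactly when $n=m$.

The Segre product $A=\bigoplus_nS_n^{\otimes d}$ is standard graded over $B^{\otimes d}$. Modulo nilpotents it is the homogeneous coordinate ring of $(\PP^1_\Bbbk)^d$, so it has dimension $\ell$. Let $R$ be the localization of $A[z]/(z^2)$ at the maximal ideal containing $A_1$, and let $I=(A_1,z)R$. Over $\Lambda=B^{\otimes d}\otimes\Bbbk[z]/(z^2)$ we have
$$
R/I^{n+1}\cong\Bigl(\bigoplus_{j<n}A_j\otimes\Bbbk[z]/(z^2)\Bigr)\oplus\bigl(A_n\otimes\Bbbk[z]/(z)\bigr).
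$$
Let $Z$ be the doubly infinite acyclic complex with terms $\Bbbk[z]/(z^2)$ and differentials $z$. Then $C=C^{(m_1)}\otimes\cdots\otimes C^{(m_d)}\otimes Z$ is a complex of free $\Lambda$-modules. Tensoring with $C$ takes bounded acyclic complexes to acyclic complexes. Hence the bounded complexes $X$ for which $X\otimes_\Lambda C$ is acyclic define a thick subcategory $\cT$ of $\Db(R)$. By the K\"unneth formula, $R/I^{n+1}\in\cT$ if and only if $S_n\otimes_BC^{(m_i)}$ is acyclic for some $i$, that is, $n=m_i$ for some $i$.
\end{ex}

\section{Asymptotic homological invariants}

Here we turn the generation theorem into a numerical statement. The following axioms are all that is required of an invariant.

\begin{dfn}\label{def inv}
Let $w\in\{0,1,-1\}$. A \emph{homological invariant of weight $w$} is a function $\nu$ from the isomorphism classes of $\Db(R)$ to $\mathbb{R}\cup\{\pm\infty\}$, with values in $\Z\cup\{\pm\infty\}$ if $w\ne0$, such that
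\begin{enumerate}[\rm(1)]
\item $\nu(X)\le\nu(X\oplus Y)$ for all $X$ and $Y$;
\item $\nu(Y)\le\max\{\nu(X),\nu(Z)\}$ for every exact triangle $X\to Y\to Z\to X[1]$;
\item $\nu(X[1])=\nu(X)+w$ for all $X$.
\end{enumerate}
\end{dfn}

We check that the invariants mentioned in the introduction satisfy these axioms.

\begin{ex}\label{examples}
(1) Let $(R,\mathfrak m)$ be local and put $\beta_i=\beta_i(\mathfrak m,X)$. The complexity $\cx_RX=\inf\{c\in\N\mid\beta_i=O(i^{c-1})\}$ and the curvature $\limsup_i\beta_i^{1/i}$ have weight $0$. Indeed, Betti numbers are additive on direct sums and subadditive on exact triangles. The same holds with Bass numbers in place of Betti numbers.

(2) Let $N$ be any $R$-module. The long exact sequences show that
$$
\sup\{i\mid\Ext^i_R(X,N)\ne0\},\quad\sup\{i\mid\Tor_i^R(X,N)\ne0\},\quad\sup\{i\mid\Ext^i_R(N,X)\ne0\}
$$
are homological invariants of $X$, of weights $1$, $1$ and $-1$.

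(3) Let $\cX$ be a resolving subcategory of finitely generated $R$-modules. This means that $\cX$ contains the projectives and is closed under direct summands, extensions and kernels of epimorphisms. Represent $X\in\Db(R)$ by a complex $P$ of finitely generated projective modules with $P_i=0$ for $i\ll0$. Put $C_m(P)=\cok(P_{m+1}\to P_m)$; up to projective summands, this module does not depend on $P$. Let $\nu(X)$ be the infimum of the integers $m$ such that
\begin{equation}\label{condition}
C_m(P)\in\cX\quad\text{and}\quad H_i(X)=0\text{ for all }i>m.
\end{equation}
If \eqref{condition} holds for $m$, then it holds for $m+1$, by the exact sequence $0\to C_{m+1}(P)\to P_m\to C_m(P)\to0$. Axioms (1) and (3), with $w=1$, are clear. An exact triangle is represented by a degreewise split exact sequence $0\to P'\to P\to P''\to0$. If $P'$ and $P''$ satisfy \eqref{condition}, then $H_{m+1}(P'')=0$, so
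$$
0\to C_m(P')\to C_m(P)\to C_m(P'')\to0
$$
is exact and $P$ satisfies \eqref{condition}. This proves axiom (2).

For a nonzero module $X$, the number $\nu(X)$ is the infimum of the integers $m\ge0$ such that the $m$th syzygy of $X$ lies in $\cX$. This is the \emph{$\cX$-resolution dimension} of $X$. When $\cX$ consists of the totally reflexive modules, it is the Gorenstein dimension $\gdim_RX$ of \cite{AB}.

(4) The class of Gorenstein injective modules contains the injectives and is closed under direct summands, extensions and cokernels of monomorphisms \cite[Theorem 2.6]{Ho}. The argument dual to (3), using the cocycles of injective resolutions, shows that the Gorenstein injective dimension has weight $-1$.
\end{ex}

The following theorem contains Theorem \ref{main1}(2). Together with Example \ref{examples}, it proves Corollary \ref{main2}. Note that for $s=1$, a set containing no $\ell$-chain is a set with at most $\ell-1$ elements.

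\begin{thm}\label{stability}
Let $(X_n)$ be an $\ell$-admissible family, and let $k$ be as in Theorem \ref{generation}. Let $\nu$ be a homological invariant of weight $w$. Then $\nu(X_n)$ has a constant value $\nu_\infty$ for all $n\gg0$. Moreover, put
$$
(\sigma,\tau)=\begin{cases}(0,0)&\text{if }w=0,\\(\ell-1,0)&\text{if }w=1,\\(0,\ell-1)&\text{if }w=-1.\end{cases}
$$
Then $\nu(X_n)\le\nu_\infty+\tau$ for all $n\ge k$, and the set $\Sigma=\{n\ge k\mid\nu(X_n)<\nu_\infty-\sigma\}$ contains no $\ell$-chain.
\end{thm}

\begin{proof}
For an $\ell$-chain $a=(a_1,\dots,a_\ell)$ with $a_1\ge k$, put $\nu(a)=\max_i\nu(X_{a_i})$. For any $c$, the objects $X$ with $\nu(X)\le c$ are closed under extensions and direct summands. So (1) and (2) of Theorem \ref{generation} give
\begin{align}
\nu(X_n)&\le\nu(a)+\sigma\quad\text{if }n\ge a_\ell,\label{up}\\
\nu(X_n)&\le\nu(a)+\tau\quad\text{if }k\le n\le a_1.\label{down}
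\end{align}
Define $\nu_\infty=\liminf_n\nu(X_n)=\sup_m\inf_{n\ge m}\nu(X_n)$. If $c>\nu_\infty$, then there are arbitrarily large $n$ with $\nu(X_n)<c$. Hence there are $\ell$-chains $a$ with $\nu(a)<c$ and $a_1$ arbitrarily large. It follows from \eqref{down} that $\nu(X_n)\le\nu_\infty+\tau$ for all $n\ge k$, and from \eqref{up} that $\limsup_n\nu(X_n)\le\nu_\infty+\sigma$. As one of $\sigma$ and $\tau$ is zero, $\nu(X_n)$ converges to $\nu_\infty$.

The inequality \eqref{up} also shows that $\nu_\infty\le\nu(a)+\sigma$ for every $a$. Thus $\Sigma$ contains no $\ell$-chain, and so it does not contain arbitrarily large elements. Consequently
$$
\nu_\infty-\sigma\le\nu(X_n)\le\nu_\infty+\tau\quad\text{for all }n\gg0.
$$
If $w=0$ or $\nu_\infty=\pm\infty$, this says that $\nu(X_n)=\nu_\infty$ for $n\gg0$. In the remaining case, these values are integers converging to a finite limit, so they are eventually constant.
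\end{proof}

\section{Complete intersection dimensions of localizations}

We now look for thresholds that do not depend on the prime ideal. We use the following form of noetherian induction: if an open neighborhood $U_\p$ is chosen for each $\p\in\spec(R)$, then finitely many of the sets $U_\p\cap\V(\p)$ cover $\spec(R)$. We begin by recalling the notions from \cite{AGP} that are needed.

\begin{dfn}
A \emph{quasi-deformation of codimension $c$} of a local ring $R$ is a diagram of local homomorphisms $R\to R'\leftarrow Q$, where the first map is flat and the second is surjective with kernel generated by a regular sequence of length $c$. We say that it is \emph{adapted} to $X\in\Db(R)$ if $\pd_Q(X\otimes_RR')<\infty$. The \emph{complete intersection dimension} $\cidim_RN$ of a finitely generated module $N$ is the infimum of $\pd_Q(N\otimes_RR')-c$ over all quasi-deformations.
\end{dfn}

The objects to which a fixed quasi-deformation is adapted form a thick subcategory. The following facts are known.

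\begin{lem}\label{facts}
Let $R$ be local, and let $N\ne0$ be a finitely generated $R$-module with $\cidim_RN<\infty$.
\begin{enumerate}[\rm(1)]
\item \cite[Theorem 1.4]{AGP} One has $\cidim_RN=\depth R-\depth N$. More precisely, the Auslander--Buchsbaum formula gives $\pd_Q(N\otimes_RR')=\depth R-\depth N+c$ for every quasi-deformation of codimension $c$ adapted to $N$.
\item \cite[Proposition 1.6]{AGP} One has $\cidim_{R_\p}N_\p<\infty$ for every prime ideal $\p$.
\item \cite[Theorems 5.6, 5.10 and 5.11]{AGP} One has $\cx_RN\le\edim R$, and some quasi-deformation of codimension $\cx_RN$ is adapted to $N$.
\end{enumerate}
\end{lem}

By (1), the finite values are governed by depth, which we treat first. For a complex $X$ over a local ring with residue field $\kappa$, put $\depth X=\inf\{i\mid\Ext^i(\kappa,X)\ne0\}$. Let $K$ be the Koszul complex on $r$ elements of the maximal ideal. Then $\mathbf{R}\!\Hom(\kappa,K\otimes X)\cong\bigoplus_i\mathbf{R}\!\Hom(\kappa,X)[i]^{\oplus\binom ri}$, and hence
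$$
\depth(K\otimes X)=\depth X-r.
$$
The use of generic freeness in the next lemma follows \cite{RS,Ki1,Ki2}.

\begin{lem}\label{depth}
Let $E$ be a finitely generated graded $R[T]$-module. There are integers $k,h\ge0$ such that, for every prime ideal $\q$, the number $\depth(E_n)_\q$ is independent of $n\ge k$ and is at least $\depth R_\q-h$.
\end{lem}

\begin{proof}
Fix a prime ideal $\p$. It is enough to find $k$ and $h$ that work on $\D(f)\cap\V(\p)$ for some $f\notin\p$. Let $K$ be the Koszul complex on $r$ generators of $\p$. Each $H_i(K\otimes_RE)$ is a finitely generated graded $(R/\p)[T]$-module. By generic freeness \cite[Theorem 24.1]{Ma}, there is $f\notin\p$ such that all the modules $H_i(K\otimes_RE)_f$ and $H_i(K)_f$ are free over the domain $(R/\p)_f$. The components $H_i(K\otimes_RE_n)_f$ are then projective.

If a component of a finitely generated graded module vanishes in a degree above the degrees of the generators, then so do all later components. Hence there is $k$ such that the set $\{i\mid H_i(K\otimes_RE_n)_f\ne0\}$ is independent of $n\ge k$.

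Let $\q\in\D(f)\cap\V(\p)$ and $n\ge k$. If the set is empty, then $(E_n)_\q=0$. Otherwise let $g\le r$ be its maximum, and put $t=\depth(R/\p)_\q$. The nonzero homology modules of $(K\otimes_RE_n)_\q$ are free over $(R/\p)_\q$, so they all have depth $t$, and the highest one is in degree $g$. The hypercohomology spectral sequence gives $\depth(K\otimes_RE_n)_\q=t-g$. Thus $\depth(E_n)_\q=t+r-g\ge t$. The same computation for $K$ itself gives $\depth R_\q\le t+r$, so we may take $h=r$.
\end{proof}

Quasi-deformations are not parametrized by a noetherian space. However, once the codimension is bounded, the resolutions over them have bounded shape. This allows us to apply Hermann's theorem \cite[Theorem 3.2]{As}: the kernel of a matrix over a polynomial ring over a field is generated by vectors whose degrees are bounded in terms of the number of variables, the size of the matrix and the degrees of its entries, independently of the field.

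\begin{lem}\label{hermann}
Let $E$ be a finitely generated graded $R[T]$-module, and let $c\ge0$ and $m>0$ be integers. There is an integer $k$ with the following property. Let $\q$ be any prime ideal, and $R_\q\to R'\leftarrow Q$ any quasi-deformation of codimension at most $c$. If $\pd_Q(E_a\otimes_RR')<m$ for some $a\ge k$, then $\pd_Q(E_n\otimes_RR')<m$ for all $n\ge a$.
\end{lem}

\begin{proof}
Fix a resolution $F$ of $E$ by graded free $R[T]$-modules of finite rank. Consider a quasi-deformation of codimension $c'\le c$, and let $\kappa'$ be the residue field of $Q$. The complex $F\otimes_RR'$ resolves $E\otimes_RR'$. Let $\widetilde F_i$ be the graded free $Q[T]$-module with the same basis degrees as $F_i$. Then $F_i\otimes_RR'$ is resolved over $Q[T]$ by the Koszul complex of $\widetilde F_i$ on $c'$ elements of $Q$. Taking iterated mapping cones, we obtain a graded free resolution $G$ of $E\otimes_RR'$ over $Q[T]$ with
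$$
G_p=\bigoplus_{i+j=p}\widetilde F_i^{\,\oplus\binom{c'}{j}}.
$$
As $\q$ and the quasi-deformation vary, there are only finitely many possibilities for the ranks and basis degrees of $G_m$ and $G_{m-1}$. By Hermann's theorem, there is $k$, depending only on $F$, $c$ and $m$, such that the kernel of $G_m\otimes_Q\kappa'\to G_{m-1}\otimes_Q\kappa'$ is generated by homogeneous elements of degrees at most $k$. The same is then true of its quotient
$$
H=H_m(G\otimes_Q\kappa')=\bigoplus_n\Tor_m^Q(E_n\otimes_RR',\kappa').
$$
So $H_n=\kappa'[T]_{n-a}H_a$ whenever $n\ge a\ge k$. Since $H_n=0$ if and only if $\pd_Q(E_n\otimes_RR')<m$, the lemma follows.
\end{proof}

By Lemma \ref{facts}(3), bounding the codimension amounts to bounding the complexity. The embedding dimensions of the localizations of $R$ may be unbounded, so we need the following semicontinuity statement. Its proof is a generic version of the reduction of complexity by self-extensions in \cite[Section 7]{AGP} and \cite{Be}.

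\begin{lem}\label{semicontinuity}
Let $N$ be a finitely generated $R$-module, and $\p$ a prime ideal with $\cidim_{R_\p}N_\p<\infty$. Then $\cx_{R_\q}N_\q\le\cx_{R_\p}N_\p$ for all $\q$ in an open neighborhood of $\p$.
\end{lem}

\begin{proof}
We use induction on $c=\cx_{R_\p}N_\p$, letting the ring vary. The case $c=0$ is the openness of the locus of finite projective dimension. Let $c>0$.

For a local ring $(A,\mathfrak m)$ and a list of variables $y$, write $A(y)=A[y]_{\mathfrak mA[y]}$. Choose a quasi-deformation $R_\p\to R'\leftarrow Q$ adapted to $N_\p$. Replacing $R'$ and $Q$ with $R'(z)$ and $Q(z)$, we may assume that their residue field $\kappa'$ is infinite. Put $N'=N\otimes_RR'$ and $V^i=\Ext^i_{R_\p}(N_\p,\kappa(\p))$.

By theorems of Gulliksen and Eisenbud (see \cite[Section 9.1]{Av}), the module $\Ext^*_{R'}(N',\kappa')=V^*\otimes_{\kappa(\p)}\kappa'$ is finitely generated over a polynomial ring over $\kappa'$, whose variables act by composition with elements of $\Ext^2_{R'}(N',N')$. Its Krull dimension is $c$. A general linear form $\chi$ in these variables acts injectively in large degrees, with cokernel of Krull dimension $c-1$. In particular,
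\begin{equation}\label{difference}
\beta_{i+1}(\p,N)-\beta_{i-1}(\p,N)=O(i^{c-2}).
\end{equation}
Let $\xi_1,\dots,\xi_t$ generate $\Ext_R^2(N,N)$. They induce linear maps $V^i\to V^{i+2}$. By flatness they also generate $\Ext^2_{R'}(N',N')$, so $\chi$ acts as $\sum_jb_j\xi_j$ for some $b_j\in\kappa'$. A matrix of polynomials having an injective specialization is injective. Hence, for variables $y=y_1,\dots,y_t$ and all $i\gg0$, the map $\xi=\sum_jy_j\xi_j$ is injective on $V^i\otimes_{\kappa(\p)}\kappa(\p)(y)$.

Put $S=R[y]$ and $N_S=N\otimes_RS$, and let $\Omega N_S$ be a first syzygy of $N_S$. Represent $\xi\in\Ext_S^2(N_S,N_S)$ by an exact sequence
$$
0\to N_S\to L\to\Omega N_S\to0.
$$
For a prime ideal $\q$ of $R$, write $H^i(-)=\Ext_S^i(-,\kappa(\q S))$. Then $H^i(N_S)$ has dimension $\beta_i(\q,N)$, and for $i\ge1$ there is an exact sequence
\begin{equation}\label{long}
H^{i-1}(N_S)\xrightarrow{\xi}H^{i+1}(N_S)\to H^i(L)\to H^i(N_S)\xrightarrow{\xi}H^{i+2}(N_S).
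\end{equation}
Taking $\q=\p$ and using \eqref{difference}, we see that $L_{\p S}$ has complexity at most $c-1$. The quasi-deformation $S_{\p S}=R_\p(y)\to R'(y)\leftarrow Q(y)$ is adapted to the localizations of $N_S$ and $\Omega N_S$, hence to $L_{\p S}$. By induction, there is $g\in S\setminus\p S$ such that $L$ has complexity at most $c-1$ at every point of $\D(g)$.

Let $f\notin\p$ be a coefficient of $g$. If $\q\in\D(f)$, then $g\notin\q S$, and \eqref{long} gives
$$
\beta_{i+1}(\q,N)\le\beta_{i-1}(\q,N)+\beta_i(\q S,L).
$$
The last term is $O(i^{c-2})$, and it is eventually zero if $c=1$. Summing these inequalities yields $\beta_i(\q,N)=O(i^{c-1})$.
\end{proof}

Together with the generation theorem, the three lemmas give a dichotomy for graded modules.

\begin{prop}\label{dichotomy}
Let $E$ be a finitely generated graded $R[T]$-module. There is an integer $k$ such that every prime ideal $\q$ satisfies one of the following conditions.
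\begin{enumerate}[\rm(i)]
\item $\cidim_{R_\q}(E_n)_\q=\infty$ for all $n\ge k$.
\item A single quasi-deformation of $R_\q$ is adapted to $(E_n)_\q$ for all $n\ge k$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\ell$ such that $(E_n)$ is $\ell$-admissible. Choose $k_0$ that works in Theorem \ref{generation} and Lemma \ref{depth}, and let $h$ be as in that lemma.

\medskip
\noindent\textbf{Claim.}
For each $c\ge0$ there is an integer $k(c)\ge k_0$ with the following property. If $\q$ is a prime ideal, $a\ge k(c)$, $\cidim_{R_\q}(E_a)_\q<\infty$ and $\cx_{R_\q}(E_a)_\q\le c$, then a single quasi-deformation of $R_\q$ is adapted to $(E_n)_\q$ for all $n\ge k_0$.

\medskip
\noindent\textit{Proof of Claim.}
Take $k(c)\ge k_0$ as in Lemma \ref{hermann}, with $m=h+c+1$. By (1) and (3) of Lemma \ref{facts}, there is a quasi-deformation $R_\q\to R'\leftarrow Q$ of codimension at most $c$ with $\pd_Q(E_a\otimes_RR')\le h+c$. (If $(E_a)_\q=0$, take the trivial one.) By Lemma \ref{hermann}, it is adapted to $(E_n)_\q$ for all $n\ge a$. The objects $X\in\Db(R)$ such that it is adapted to $X_\q$ form a thick subcategory. By Theorem \ref{generation}(3), this subcategory contains $E_n$ for all $n\ge k_0$. This proves the claim.

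\medskip
Fix a prime ideal $\p$, and put $c=\edim R_\p$. By noetherian induction, it suffices to find an open neighborhood $U$ of $\p$ such that $k=k(c)$ works on $U\cap\V(\p)$. If (i) holds at $\p$ for this $k$, then it holds on all of $\V(\p)$ by Lemma \ref{facts}(2).

Otherwise, the claim applies at $\p$ by Lemma \ref{facts}(3). It shows that
$$
N=E_{k_0}\oplus E_{k_0+1}\oplus\cdots\oplus E_{k_0+\ell-1}
$$
satisfies $\cidim_{R_\p}N_\p<\infty$, and hence $\cx_{R_\p}N_\p\le c$. By Lemma \ref{semicontinuity}, we have $\cx_{R_\q}N_\q\le c$ for all $\q$ in an open neighborhood $U$ of $\p$. Theorem \ref{generation}(3) now gives $\cx_{R_\q}(E_a)_\q\le c$ for all $a\ge k_0$ and all $\q\in U$. By the claim, each $\q\in U$ that does not satisfy (i) satisfies (ii).
\end{proof}

We arrive at the main result of this section, which includes Theorem \ref{main3}.

\begin{thm}\label{uniform}
Let $(X_n)$ be an $\ell$-admissible family. There is an integer $k$ such that the following hold for every prime ideal $\q$.
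\begin{enumerate}[\rm(1)]
\item $\cidim_{R_\q}(X_n)_\q$ is independent of $n\ge k$. When it is less than $\infty$, a single quasi-deformation of $R_\q$ is adapted to all these modules.
\item Either $\gdim_{R_\q}(X_n)_\q$ is less than $\infty$ and independent of $n\ge k$, or the set of those $n\ge k$ for which it is less than $\infty$ contains no $\ell$-chain.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that, for some $k$ and every $\q$, the number $\depth(X_n)_\q$ is independent of $n\ge k$ and the dichotomy of Proposition \ref{dichotomy} holds for $(X_n)$. For families of type (a), this is Lemma \ref{depth} and Proposition \ref{dichotomy}.

Let $X_n=M/I^nM$, and take $K$, $r$ and $k$ as in Lemma \ref{koszul}. If $I\nsubseteq\q$, then $(X_n)_\q=0$ for all $n$. Let $I\subseteq\q$ and $n\ge k$. Tensoring with $K$ lowers depths at $\q$ by $r$, so Lemma \ref{koszul}(1) gives
$$
\depth(X_n)_\q=\min\{\depth M_\q,\ \depth(I^nM)_\q-1\}.
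$$
The assertion on depth follows from Lemma \ref{depth}, after enlarging $k$.

Next, let $R_\q\to R'\leftarrow Q$ be a quasi-deformation with residue field $\kappa'$. The generators of $I$ lift to the maximal ideal of $Q$. Hence, for each finitely generated $R$-module $L$,
$$
\kappa'\otimes_Q^{\mathbf L}(K\otimes_RL\otimes_RR')\cong\bigoplus_{i=0}^r\bigl(\kappa'\otimes_Q^{\mathbf L}(L\otimes_RR')\bigr)[i]^{\oplus\binom ri}.
$$
So the quasi-deformation is adapted to $L_\q$ if and only if it is adapted to $(K\otimes_RL)_\q$. By Lemma \ref{koszul}(1), it is therefore adapted to $(X_n)_\q$ if and only if it is adapted to $(M\oplus I^nM)_\q$. Both $R[t_1,\dots,t_s]$, with $\deg t_i=e_i$, and $\bigoplus_nI^n$ are graded quotients of a suitable ring $R[T]$. Thus $\bigoplus_{n\in\N^s}(M\oplus I^nM)$ is a finitely generated graded $R[T]$-module. Applying Proposition \ref{dichotomy} to it and enlarging $k$, we obtain the dichotomy for $(X_n)$.

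Assertion (1) now follows from Lemma \ref{facts}(1). For (2), enlarge $k$ so that Theorem \ref{generation} applies. By Example \ref{examples}(3), the objects $X\in\Db(R)$ with $\gdim_{R_\q}X_\q<\infty$ form a thick subcategory. If it contains $X_n$ for all $n$ in an $\ell$-chain above $k$, then it contains $X_n$ for all $n\ge k$. In that case the Auslander--Bridger formula \cite{AB} gives $\gdim_{R_\q}(X_n)_\q=\depth R_\q-\depth(X_n)_\q$, which is independent of $n\ge k$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{As} M. Aschenbrenner, Ideal membership in polynomial rings over the integers, \emph{J. Amer. Math. Soc.} \textbf{17} (2004), 407--441.
\bibitem{AB} M. Auslander and M. Bridger, Stable module theory, \emph{Mem. Amer. Math. Soc.} \textbf{94} (1969).
\bibitem{Av} L. L. Avramov, Infinite free resolutions, in \emph{Six lectures on commutative algebra}, Progr. Math. \textbf{166}, Birkh\"auser, 1998, 1--118.
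\bibitem{AGP} L. L. Avramov, V. N. Gasharov and I. V. Peeva, Complete intersection dimension, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{86} (1997), 67--114.
\bibitem{Be} P. A. Bergh, Modules with reducible complexity, \emph{J. Algebra} \textbf{310} (2007), 132--147.
\bibitem{Br} M. Brodmann, The asymptotic nature of the analytic spread, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{86} (1979), 35--39.
\bibitem{CJR} M. Chardin, J.-P. Jouanolou and A. Rahimi, The eventual stability of depth, associated primes and cohomology of a graded module, \emph{J. Commut. Algebra} \textbf{5} (2013), 63--92.
\bibitem{DGPPS} S. Dey, D. Ghosh, S. Pramanik, T. J. Puthenpurakal and S. Sahoo, Coherent functors, powers of ideals, and asymptotic stability, arXiv:2506.00529.
\bibitem{ES} D. Eisenbud and F.-O. Schreyer, Betti numbers of graded modules and cohomology of vector bundles, \emph{J. Amer. Math. Soc.} \textbf{22} (2009), 859--888.
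\bibitem{GP} D. Ghosh and T. J. Puthenpurakal, Asymptotic prime divisors over complete intersection rings, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{160} (2016), 423--436.
\bibitem{Ha} R. Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math. \textbf{52}, Springer, 1977.
\bibitem{Ho} H. Holm, Gorenstein homological dimensions, \emph{J. Pure Appl. Algebra} \textbf{189} (2004), 167--193.
\bibitem{JS} D. A. Jorgensen and L. M. \c{S}ega, Independence of the total reflexivity conditions for modules, \emph{Algebr. Represent. Theory} \textbf{9} (2006), 217--226.
\bibitem{Ki1} K. Kimura, Asymptotic stability of depths of localizations of modules, preprint.
\bibitem{Ki2} K. Kimura, Asymptotic behavior of homological invariants of localizations of modules, arXiv:2310.11697.
\bibitem{Ko} V. Kodiyalam, Homological invariants of powers of an ideal, \emph{Proc. Amer. Math. Soc.} \textbf{118} (1993), 757--764.
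\bibitem{MS} D. Maclagan and G. G. Smith, Multigraded Castelnuovo--Mumford regularity, \emph{J. Reine Angew. Math.} \textbf{571} (2004), 179--212.
\bibitem{Ma} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.
\bibitem{Mu} D. Mumford, \emph{Lectures on curves on an algebraic surface}, Ann. of Math. Stud. \textbf{59}, Princeton University Press, 1966.
\bibitem{Or} D. Orlov, Remarks on generators and dimensions of triangulated categories, \emph{Mosc. Math. J.} \textbf{9} (2009); arXiv:0804.1163.
\bibitem{Pu} T. J. Puthenpurakal, On the finite generation of a family of Ext modules, \emph{Pacific J. Math.} \textbf{266} (2013), 367--389.
\bibitem{RS} C. Rotthaus and L. M. \c{S}ega, Open loci of graded modules, \emph{Trans. Amer. Math. Soc.} \textbf{358} (2006), 4959--4980.
\bibitem{Se} J.-P. Serre, \emph{Local algebra}, Springer Monogr. Math., Springer, 2000.
\end{thebibliography}
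\end{document}
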